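\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}{Proposition}

\def\R{{\mathbb R}}
\def\U{{\mathcal U}}
\def\one{{\mathbf 1}}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\def\vol{\mathrm{vol}}
\def\per{\mathrm{per}}
\def\area{\mathrm{area}}
\def\id{\mathrm{id}}
\def\rot{\mathrm{Rot}}

\title{Combinatorial Ricci flow,\\ spherical circle packings,\\ and mixed volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic behavior of the combinatorial Ricci flow in
spherical background geometry, which was left open by Chow and Luo in 2003.
On a triangulated sphere, a solution either shrinks towards the Euclidean
packing of constant curvature, or converges to a Koebe--Andreev--Thurston
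packing, or turns a triangle into a hemisphere in finite time. The second case
is the threshold between the other two. If the area is held at a value at most
$4\pi$ and the flow is continued through hemispheres, then every solution
converges to a metric of constant curvature. The linearization of the flow is
identified with the Hessian of the volume of a generalized convex polyhedron in
the sense of Bobenko and Izmestiev, and its signature is found with the help of
mixed volumes. Escape to infinity along the M\"obius group is excluded by a
balancing condition for the curvatures.
\end{abstract}

\section{Introduction}
In 2003 Chow and Luo \cite{CL} introduced a Ricci flow for circle packings and
described its long-time behavior in Euclidean and in hyperbolic geometry. They
also wrote down the spherical flow
\begin{equation} \label{eqn:Flow}
\frac{dr_i}{dt} = -\kappa_i \sin r_i,
\end{equation}
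where the symbols have the following meaning.

\begin{dfn}
Let $T$ be a simplicial triangulation of a closed connected surface, with
vertices $1,\ldots,n$. A spherical packing metric is a vector
$r \in (0,\pi)^n$ such that $r_i+r_j+r_k<\pi$ for every face $ijk$. Each face is
realized as the spherical triangle with sides $r_i+r_j$, $r_j+r_k$, $r_k+r_i$.
The curvature $\kappa_i$ is $2\pi$ minus the sum of the angles at the vertex $i$.
\end{dfn}

Euclidean and hyperbolic packing metrics are defined likewise, with arbitrary
positive radii. The discs of radii $r_i$ around the vertices form a packing
whose contact graph is that of $T$. If $T$ is a sphere and all curvatures
vanish, this is a packing of the round sphere. By the Koebe--Andreev--Thurston
theorem \cite{Th}, such a \emph{round packing} exists and is unique up to
M\"obius transformations.

Simulations for the tetrahedron, reported in \cite[Section 1.4]{CL}, showed some
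solutions of (\ref{eqn:Flow}) shrinking to a point and others approaching the
round sphere. Chow and Luo conclude: \emph{``We do not know what the asymptotic
behavior of the solution should be in general.''} We answer this question.
Inequalities between vectors are meant coordinatewise.

\begin{thm} \label{thm:Main}
Let $T$ be a triangulation of the sphere, and let $r(t)$, $0\le t<t_{\max}$, be
a maximal solution of (\ref{eqn:Flow}). Then exactly one of the following holds.
\begin{enumerate}
\item[(a)] $t_{\max}=\infty$, and $e^{4\pi t/n}r(t)$ converges to a Euclidean
packing metric with all curvatures equal to $4\pi/n$.
\item[(b)] $t_{\max}=\infty$, and $r(t)$ converges to the radii of a round
packing. The convergence is exponential if no triangle of the limit is a
hemisphere.
\item[(c)] $t_{\max}<\infty$, and $r(t)$ converges to a point of $(0,\pi)^n$ at
which some triangle is a hemisphere.
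\end{enumerate}
All three cases occur for every $T$. Case (a) holds if and only if at some time
all curvatures are positive. If $r(0)$ leads to (a) or (b), then every
$r'\le r(0)$ with $r'\ne r(0)$ leads to (a). Near every spherical packing metric
of zero curvature, the initial values of type (b) form a $C^1$ hypersurface with
type (a) on one side and type (c) on the other.
\end{thm}

In particular, shrinking always takes infinite time, and round packings are
unstable. The instability disappears if one fixes the area, as in the smooth
Ricci flow. Consider the \emph{normalized flow}
\begin{equation} \label{eqn:Norm}
\frac{dr_i}{dt} = -(\kappa_i-\lambda(t)) \sin r_i,
\end{equation}
where $\lambda(t)$ keeps the area equal to a constant $A$. We continue it
through hemispheres by giving three angles $\pi$ to any face with
$r_i+r_j+r_k\ge\pi$; see Definition \ref{dfn:Norm}. The next result is a circle
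packing counterpart of the theorem of Hamilton and Chow \cite{Ham,Chow}.

\begin{thm} \label{thm:Norm}
Let $T$ be a triangulation of the sphere, and let $0<A\le4\pi$. The normalized
flow has a solution on $[0,\infty)$ for every initial value of area $A$, and
every solution converges.
\begin{enumerate}
\item If $A<4\pi$, the limit is a spherical packing metric with all curvatures
equal to $(4\pi-A)/n$. It does not depend on the initial value, and the
convergence is exponential.
\item If $A=4\pi$, the limit is a round packing. The convergence is exponential
if no triangle of the limit is a hemisphere.
\end{enumerate}
\end{thm}

The flow on the projective plane is covered by passing to the double cover. On
all remaining surfaces only one behavior is possible.

\begin{thm} \label{thm:Genus}
On a surface of non-positive Euler characteristic, every solution of
(\ref{eqn:Flow}) is of type (c).
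\end{thm}

The results of \cite{CL} rest on the convexity of a potential that goes back to
Colin de Verdi\`ere \cite{CdV}. In spherical geometry the potential is not
convex, and the M\"obius group makes its critical set non-compact. Nie
\cite{Nie} recovered convexity by prescribing total geodesic curvatures of the
circles in place of cone angles, and Ge, Hua and Zhou \cite{GHZ} studied the
corresponding flow, which is different from (\ref{eqn:Flow}). Bobenko, Hoffmann
and Springborn \cite{BHS} computed spherical circle patterns by maximizing a
potential in one direction and minimizing in the others. We use both their
formula for the potential and this reduction.

The main tool comes from the proof of Alexandrov's theorem by Bobenko and
Izmestiev \cite{BI}. They also face an indefinite Hessian. They identify it with
the Hessian of the volume of a polyhedron that has cone singularities, and
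control it by an Alexandrov--Fenchel argument when the curvatures are positive.
Izmestiev, Prosanov and Wu \cite{IPW} used this idea to prescribe positive
curvatures in another discretization of conformal geometry, the spherical vertex
scalings. Their work is the closest to ours in method. For recent developments
on vertex scalings see \cite{LX,BX}.

The plan of the proof is as follows. In Section \ref{sec:Pot} we write both
flows as gradient flows and bound the potential from below. In Section
\ref{sec:Vol} we attach to a packing metric the generalized polyhedron with
altitudes $h_i=\cos r_i$ and show that
$$
-\sin r_j\,\frac{\partial\kappa_i}{\partial r_j}
=\frac{\partial^2\vol}{\partial h_i\partial h_j}.
$$
It follows that a metric of constant non-negative curvature has exactly one
unstable direction. This is responsible for the first part of Theorem
\ref{thm:Norm} and for the threshold hypersurface.

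Section \ref{sec:Proof} contains the proofs of the theorems. The delicate point
is that a solution might drift to infinity along the round packings while its
curvatures tend to zero. We exclude this by a gradient inequality of Kurdyka's
type \cite{Kur} that holds on an unbounded set. Its source is the relation
between the rotations around the cone points, which served in \cite{BI} to
locate the apex of the limit polytope. For us it replaces the Kazdan--Warner
identity of the smooth theory. The geometric lemmas are collected in Section
\ref{sec:Lemmas}.

Like the question of Chow and Luo, our results concern tangent circles. We do not
treat overlapping circles, nor the normalized flow with $A>4\pi$.

\section{Packing metrics and their potential} \label{sec:Pot}
This section extends the curvatures to all radius vectors and constructs their
potential. We use the coordinates
$$
u_i=\log\tan\frac{r_i}2, \qquad\mbox{so that}\quad
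\sin r_i=\frac1{\cosh u_i},\quad dr_i=\sin r_i\,du_i .
$$
Equation (\ref{eqn:Flow}) becomes $\dot u=-\kappa(u)$. Let $\U\subset\R^n$ be the
set of spherical packing metrics, and put $\one=(1,\ldots,1)$.

\subsection{Triangles}
For a face $ijk$ put $s=r_i+r_j+r_k$, $\phi_{ij}=r_i+r_j$, and $t_i=e^{u_i}$. The
condition $s<\pi$ is equivalent to $t_it_j+t_jt_k+t_kt_i<1$. Hence $\U$ is open
and convex, and together with $u$ it contains every $u'\le u$.

Let $s<\pi$. Denote by $\alpha_i$ the angle of the face at $i$, and by $R$ its
inradius. The half-angle formulas and L'Huilier's formula read
\begin{gather}
\tan^2\frac{\alpha_i}2=\frac{\sin r_j\sin r_k}{\sin r_i\sin s},\qquad
\sin^2\frac{\alpha_i}2=\frac{\sin r_j\sin r_k}{\sin\phi_{ij}\sin\phi_{ik}},
\label{eqn:Angle}\\
\tan R=\sin r_i\tan\frac{\alpha_i}2
=\sqrt{\frac{\sin r_i\sin r_j\sin r_k}{\sin s}}, \label{eqn:Inradius}\\
\tan^2\frac{\area(ijk)}4=t_it_jt_k\tan\frac s2
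=\frac{t_it_jt_k(t_i+t_j+t_k-t_it_jt_k)}{1-t_it_j-t_jt_k-t_kt_i}.
\label{eqn:Area}
\end{gather}
Call a face \emph{saturated} if $s\ge\pi$. For such a face put
$\alpha_i=\alpha_j=\alpha_k=\pi$, $R=\frac\pi2$, and $\area(ijk)=2\pi$.
Extensions by constant angles were introduced in \cite{BPS,Luo} and applied to
flows in \cite{GJ}. The curvatures and the total area are now bounded continuous
functions on $\R^n$, and
$$
\sum_i\kappa_i=2\pi\chi(T)-\area(u).
$$
Formula (\ref{eqn:Area}) implies the following.

\begin{lem} \label{lem:Area}
The area of a face is strictly increasing in each of its radii as long as
$s\le\pi$. If $\max_{i\ne j}(u_i+u_j)\to-\infty$, then $\area(u)\to0$.
\end{lem}

From now on $T$ is a sphere, unless stated otherwise. Thus $n\ge4$, and there are
$2n-4$ faces. Denote by $\Omega$ the set of all $u$ with at most one saturated
face. It contains $\U$ and every $u$ with $\area(u)\le4\pi$. If $u\in\Omega$, then
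each edge $ij$ lies in an unsaturated face, so $r_i+r_j<\pi$, that is
$u_i+u_j<0$.

\subsection{The potential}
Let $G(x)=\int_{-\infty}^x\arctan e^y\,dy$, and note that
$G(x)-G(-x)=\frac\pi2x$. Following \cite{BHS}, put $z=\log\tan\frac R2$ for a
face $ijk$ and define
$$
H_{ijk}=\pi z+2\sum_{m\in\{i,j,k\}}\bigl(G(z+u_m)-G(z-u_m)\bigr),\qquad
H=2\pi\sum_iu_i-\sum_{ijk}H_{ijk}.
$$

\begin{prp} \label{prp:Grad}
The function $H$ is of class $C^1$ on $\R^n$, and its gradient is $\kappa$.
\end{prp}
\begin{proof}
An unsaturated face consists of six right triangles around its incenter. The one
with legs $r_m$ and $R$ has the angles
$$
\frac{\alpha_m}2=\arctan e^{z+u_m}+\arctan e^{z-u_m},\qquad
\beta_m=\arctan e^{u_m+z}+\arctan e^{u_m-z}
$$
at $m$ and at the incenter. Indeed, the tangents of the right hand sides are
$\tan R/\sin r_m$ and $\tan r_m/\sin R$. Regard $z$ for a moment as an
independent variable. Then the derivative of $H_{ijk}$ in $u_m$ is $\alpha_m$,
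and its derivative in $z$ is $\pi+2\sum_m(\beta_m-\frac\pi2)$. The latter
vanishes because $\sum_m\beta_m=\pi$. So $dH_{ijk}=\sum_m\alpha_m\,du_m$ for
$s<\pi$. For $s\ge\pi$ we have $z=0$ and $H_{ijk}=\pi(u_i+u_j+u_k)$. Since
$H_{ijk}$ and the angles are continuous across the hypersurface $s=\pi$, the
formula for $dH_{ijk}$ holds everywhere.
\end{proof}

\begin{lem} \label{lem:Lower}
Suppose that $u_i+u_j\le0$ for every edge $ij$, and number the vertices so that
$u_1\ge\cdots\ge u_n$. Then
$$
H(u)\ge2\pi(u_1+u_2)+\pi(u_3-u_n).
$$
\end{lem}
\begin{proof}
Consider a face $ijk$ with $u_i+u_j<0$. The function $H_{ijk}-\pi u_k$ is
non-increasing in $u_k$. As $u_k\to-\infty$, we have $z=\frac12u_k+O(1)$ by
(\ref{eqn:Inradius}). Then $G(z-u_k)=\frac\pi2(z-u_k)+o(1)$ and the other five
values of $G$ tend to $0$, so $H_{ijk}-\pi u_k\to0$. Therefore
$H_{ijk}\le\pi u_k$, and by continuity this also holds if $u_i+u_j=0$. Thus
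$$
H(u)\ge2\pi\sum_iu_i-\pi\sum_{ijk}\min(u_i,u_j,u_k).
$$
Let $3\le m<n$. The subgraph induced on $1,\ldots,m$ divides the sphere into at
most $2m-4$ regions, one of which contains the vertex $n$. Hence at most $2m-5$
faces of $T$ have all their vertices among $1,\ldots,m$, and at least $2(n-m)+1$
faces do not. It follows that
\begin{align*}
\sum_{ijk}\min(u_i,u_j,u_k)
&\le(2n-4)u_3-\sum_{m=3}^{n-1}\bigl(2(n-m)+1\bigr)(u_m-u_{m+1})\\
&=2\sum_{m\ge3}u_m-(u_3-u_n). \qedhere
\end{align*}
\end{proof}

\subsection{Fixing the area} \label{subsec:Norm}
Let $0<A\le4\pi$. Put $\bar\kappa=(4\pi-A)/n$ and
$Y=\{y\in\R^n\mid\sum_iy_i=0\}$. By Lemma \ref{lem:Area}, the function
$c\mapsto\area(y+c\one)$ increases strictly from $0$ until it reaches
$2\pi(2n-4)>4\pi$. So the line $y+\R\one$ contains a unique point $N(y)$ of area
$A$, and $N$ is continuous.

\begin{dfn} \label{dfn:Norm}
A solution of the normalized flow is a path $u(t)=N(y(t))$, where $y(t)$ is a
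$C^1$ path in $Y$ with $\dot y=-(\kappa(N(y))-\bar\kappa\one)$.
\end{dfn}

Inside $\U$ this is equation (\ref{eqn:Norm}). The right hand side is bounded and
continuous, so by Peano's theorem every initial value has a solution on
$[0,\infty)$. We do not need its uniqueness. Define
$$
W(y)=\max_{u\in y+\R\one}\Bigl(H(u)-\bar\kappa\sum_iu_i\Bigr).
$$

\begin{prp} \label{prp:W}
The maximum is attained only at $N(y)$. The function $W$ is of class $C^1$, the
normalized flow is $\dot y=-\nabla W(y)$, and
$$
W(y)\ge\frac{\bar\kappa}2\bigl(\max_iy_i-\min_iy_i\bigr).
$$
\end{prp}
\begin{proof}
The derivative of $H-\bar\kappa\sum_iu_i$ in the direction $\one$ is
$A-\area(u)$. This gives the first claim. As the maximizer is unique and
continuous, $W$ is $C^1$ with gradient $\kappa(N(y))-\bar\kappa\one$.

For the estimate, order the coordinates decreasingly and take the point
$u\in y+\R\one$ with $u_1+u_2=0$. Lemma \ref{lem:Lower} applies and gives
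$H(u)\ge0$. Since $u_m\le0$ for $m\ge2$, we get
$W(y)\ge-\bar\kappa\sum_{m\ge3}u_m\ge\bar\kappa|u_n|$. Finally,
$u_1-u_n\le2|u_n|$.
\end{proof}

\section{Linearized flow and volume of a generalized polyhedron} \label{sec:Vol}
On $\U$ define the symmetric matrix
$B=-\bigl(\frac{\partial\kappa_i}{\partial u_j}\bigr)$. It is the linearization
of the flow (\ref{eqn:Flow}). Our aim is to find its signature at the metrics of
constant non-negative curvature.

\subsection{Generalized polyhedra}
We recall what is needed from \cite[Sections 3.2 and 3.4]{BI}. Let the faces of
$T$ be spherical triangles with side lengths $\phi_{ij}\in(0,\pi)$. For
$x\in\R^n$ put
$$
x_{ij}=\frac{x_j-x_i\cos\phi_{ij}}{\sin\phi_{ij}},\qquad
x_{ijk}=\frac{x_{ik}-x_{ij}\cos\alpha_i}{\sin\alpha_i},\qquad
\ell_{ij}(x)=x_{ijk}+x_{ijl}.
$$
Here $ijk$ and $ijl$ are the faces at the edge $ij$, and $\alpha_i$ is the angle
of $ijk$ at $i$. A vector $h$ with all $\ell_{ij}(h)\ge0$ defines a
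\emph{generalized convex polyhedron} with altitudes $h_i$ and edge lengths
$\ell_{ij}(h)$. The mixed areas and the mixed volume are
$$
F_i(x,y)=\frac12\sum_{j\sim i}x_{ij}\ell_{ij}(y),\qquad
\vol(x,y,w)=\frac13\sum_ix_iF_i(y,w),
$$
where $j\sim i$ runs over the neighbors of $i$. The volume of the polyhedron is
$\vol(h,h,h)$. Bobenko and Izmestiev prove the following.
\begin{enumerate}
\item[(V1)] The forms $F_i$ and $\vol$ are symmetric in all their arguments.
\item[(V2)] If $\kappa_i>0$, then $F_i$ has at most one positive eigenvalue.
\item[(V3)] If $h$ defines a generalized convex polyhedron and $\kappa_i$, $h_i$,
$F_i(h,h)$ are positive for all $i$, then $\vol(h,\cdot,\cdot)$ is
non-degenerate.
\end{enumerate}
If all curvatures vanish and all $\ell_{ij}(h)$ are positive, then $h$ is the
vector of support numbers of a simple convex polytope in $\R^3$. In this case the
classical theory \cite[Section 6.3]{Schn} gives:
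\begin{enumerate}
\item[(V4)] The form $\vol(h,\cdot,\cdot)$ has exactly one positive eigenvalue
and a kernel of dimension $3$.
\end{enumerate}

\subsection{The polyhedron of a packing}
\begin{prp} \label{prp:Dual}
Let $u\in\U$ and $h_i=\cos r_i$. Then $\ell_{ij}(h)>0$ for all edges,
$F_i(h,h)>0$ for all vertices, and
\begin{equation} \label{eqn:B}
(Bx)_i=\sum_{j\sim i}\ell_{ij}(h)\,x_{ij}=2F_i(h,x).
\end{equation}
Thus $B=6\,\vol(h,\cdot,\cdot)$ is the Hessian of the volume at $h$.
\end{prp}
\begin{proof}
From $r_j=\phi_{ij}-r_i$ we get $h_{ij}=\sin r_i$. Then
$h_{ijk}=\sin r_i\tan\frac{\alpha_i}2=\tan R$, where $R$ is the inradius of
$ijk$. This proves both positivity claims.

Take the logarithmic derivative of the first formula in (\ref{eqn:Angle}) in the
direction $du=x$:
$$
\frac{2\,d\alpha_i}{\sin\alpha_i}
=\frac{x_j\sin\phi_{ik}+x_k\sin\phi_{ij}-x_i\sin(\phi_{ij}+\phi_{ik})}{\sin s}.
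$$
By (\ref{eqn:Angle}) and (\ref{eqn:Inradius}),
$\sin\alpha_i\sin\phi_{ij}\sin\phi_{ik}=2\sin s\tan R$. Therefore
$d\alpha_i=(x_{ij}+x_{ik})\tan R$. Summation over the faces at $i$ yields
(\ref{eqn:B}).
\end{proof}

The first equality in (\ref{eqn:B}) is local and holds on any surface. It shows
that the off-diagonal entry $B_{ij}$ is positive if $ij$ is an edge and zero
otherwise, and that all coordinates of $B\one$ are positive.

\begin{lem} \label{lem:Compare}
On any surface, let $u(t)$ and $u'(t)$ be maximal solutions of (\ref{eqn:Flow})
with $u'(0)\le u(0)$. Then $u'(t)$ exists as long as $u(t)$ does, and
$u'(t)\le u(t)$. Besides, the flow preserves the condition $\kappa\ge0$, and the
condition $\kappa\le-\epsilon\one$ for every $\epsilon>0$.
\end{lem}
\begin{proof}
A linear system whose matrix has non-negative off-diagonal entries preserves the
non-negative orthant, also in the presence of a non-negative forcing term. The
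difference $u-u'$ solves such a system, whose matrix is the average of $B$ over
the segment $[u',u]\subset\U$. So $u'\le u$. As $\kappa$ is bounded, $u'$ stays
in a compact subset of $\U$ during any compact time interval on which $u$ exists.
The other claims follow from $\dot\kappa=B\kappa$ and from
$\dot w=Bw+\epsilon B\one$ for $w=-\kappa-\epsilon\one$.
\end{proof}

\subsection{Signature at metrics of constant curvature}
\begin{prp} \label{prp:Sign}
Suppose that $u\in\R^n$ has all curvatures equal and positive. Then $u\in\U$, and
$B$ has one positive and $n-1$ negative eigenvalues.
\end{prp}
\begin{proof}
By Lemma \ref{lem:Acute}, $u\in\U$ and all $h_i=\cos r_i$ are positive. So $B$ is
non-degenerate by Proposition \ref{prp:Dual} and (V3).

To find the signature we use the Bochner argument of Shenfeld and van Handel
\cite{SvH}. Put
$$
(Lx)_i=\frac{h_iF_i(h,x)}{F_i(h,h)},\qquad
(x,y)=\sum_i\frac{F_i(h,h)}{h_i}\,x_iy_i .
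$$
Then $(x,Ly)=\frac12x^\top By$, so $L$ is self-adjoint for this scalar product
and has the same signature as $B$. By (V2),
$F_i(h,x)^2\ge F_i(h,h)F_i(x,x)$. Together with (V1) this gives
$$
(Lx,Lx)\ge\sum_ih_iF_i(x,x)=\sum_ix_iF_i(h,x)=(x,Lx).
$$
Hence $L$ has no eigenvalue in $(0,1)$. The matrix $L$ is irreducible with
non-negative off-diagonal entries, and $Lh=h$. By the Perron--Frobenius theorem,
$1$ is its largest eigenvalue and is simple.
\end{proof}

\begin{prp} \label{prp:Flat}
Let $u^*\in\U$ and $\kappa(u^*)=0$. Then $B$ has exactly one positive eigenvalue
at $u^*$, with a positive eigenvector. Near $u^*$ the zeros of $\kappa$ form a
$3$-dimensional manifold tangent to $\ker B$, and
\begin{equation} \label{eqn:MB}
|H(u)-H(u^*)|\le C|\kappa(u)|^2.
\end{equation}
\end{prp}
\begin{proof}
The first claim follows from (V4) and the Perron--Frobenius theorem. Also by
(V4), $B$ has rank $n-3$, so the zeros of $\kappa$ near $u^*$ lie in a
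$3$-dimensional manifold. Let $v_i\in\R^3$ be the centers of the circles on the
unit sphere. M\"obius transformations close to the identity produce further zeros
of $\kappa$, and the conformal vector field $\nabla\langle p,\cdot\rangle$
changes $u_i$ at the rate $-\langle p,v_i\rangle$. Since the $v_i$ span $\R^3$,
these zeros fill the manifold. Thus $H$ is a Morse--Bott function near $u^*$,
which implies (\ref{eqn:MB}).
\end{proof}

\section{Proofs of the theorems} \label{sec:Proof}
We begin with the inequality that prevents a drift to infinity. Then we treat the
normalized flow, and after it the flow (\ref{eqn:Flow}).

\subsection{A gradient inequality}
\begin{prp} \label{prp:Loj}
For every $H_0\in\R$ there are $\eta>0$ and a positive continuous integrable
function $\psi$ on $(0,\eta)$ such that
$$
\psi(H(u)-H_0)\,|\kappa(u)|\ge1
\quad\mbox{for all }u\in\Omega\mbox{ with }0<H(u)-H_0<\eta.
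$$
\end{prp}

We work in the structure $\R_{\mathrm{an},\exp}$ generated by the exponential
function and the restricted analytic functions. It is o-minimal \cite{DM}. We
need two consequences \cite[Chapters 3, 6, 7]{Dr}. A definable function of $x>0$
is monotone and $C^1$ on some interval $(0,\eta)$, and a definable family of
non-empty sets has a definable selection.

The set $\Omega$ and the functions $\kappa$ and $H$ are definable. Only $G$ needs
a comment. For $x\le0$ it is the value at $e^x$ of
$\int_0^t\frac{\arctan y}y\,dy$, which is analytic in $t$ on a neighborhood of
$[0,1]$. For $x>0$ use $G(x)=G(-x)+\frac\pi2x$.

\begin{proof}[Proof of Proposition \ref{prp:Loj}]
As in \cite{Kur}, we follow a curve on which the gradient is almost minimal. Put
$$
\mu(x)=\inf\{|\kappa(u)|\mid u\in\Omega,\ H(u)=H_0+x\}.
$$
If $\mu(x)\ge\sqrt x$ for all small $x>0$, take $\psi(x)=1/\sqrt x$. Otherwise
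$\mu(x)<\sqrt x$ for all small $x>0$, and there is a definable curve
$u(x)\in\Omega$ with
$$
H(u(x))=H_0+x,\qquad|\kappa(u(x))|\le\mu(x)+x.
$$
After shrinking the interval and renumbering, the curve is $C^1$ and satisfies
$u_1\ge\cdots\ge u_n$. As $x\to0$, we have $\kappa\to0$ and so $\area\to4\pi$. By
Lemma \ref{lem:Area}, $u_1+u_2$ is bounded below. Since $H$ is bounded on the
curve, Lemma \ref{lem:Lower} shows that both $u_1+u_2$ and $u_3-u_n$ are bounded.

Therefore the curve can escape in two directions only. Put
$$
\sigma=u_1,\quad\tau=u_2-u_3,\quad
a=(1,-1,\ldots,-1),\quad b=(0,0,-1,\ldots,-1).
$$
Then $\sigma$ and $\tau$ are bounded below, and $w=u-\sigma a-\tau b$ is bounded.
We may assume that $\sigma$, $\tau$ and the coordinates of $w$ are monotone. We
claim that for small $x$
\begin{equation} \label{eqn:Balance}
|\langle\kappa,a\rangle|\le Ce^{-\sigma}|\kappa|,\qquad
|\langle\kappa,b\rangle|\le Ce^{-\tau}|\kappa|.
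\end{equation}
The first inequality is trivial if $\sigma$ is bounded, and the second if $\tau$
is bounded. If $\sigma\to\infty$, respectively $\tau\to\infty$, they are proved
in Lemma \ref{lem:Balance}.

Differentiating $H(u(x))=H_0+x$ and using (\ref{eqn:Balance}), we obtain
$$
1=\langle\kappa,u'\rangle\le|\kappa|\,g,\qquad\mbox{where}\quad
g=Ce^{-\sigma}|\sigma'|+Ce^{-\tau}|\tau'|+|w'|.
$$
By the monotonicity and the bounds above, $g$ is integrable near $0$. It is also
definable, hence monotone near $0$, and so $xg(x)\to0$. Thus for small $x$ we
have $\mu\ge\frac1g-x\ge\frac1{2g}$. Take $\psi=2g$.
\end{proof}

\begin{lem} \label{lem:Length}
Let $u:[0,\infty)\to\Omega$ be a continuous path such that $H(u(t))$ is bounded
below and has derivative $-|\kappa(u(t))|^2$. Then
$\int_0^\infty|\kappa|\,dt<\infty$. If $u(t)$ converges to a point of $\U$, then
$\int_t^\infty|\kappa|$ decays exponentially.
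\end{lem}
\begin{proof}
Let $H_0$ be the limit of $H(u(t))$. If it is attained, then $\kappa=0$ from that
time on. Otherwise put $\Psi(x)=\int_0^x\psi$. For large $t$,
$$
|\kappa|\le\psi(H-H_0)\,|\kappa|^2=-\frac d{dt}\Psi(H-H_0),
$$
so $\int_t^\infty|\kappa|\le\Psi(H(u(t))-H_0)$. If $u(t)\to u^*\in\U$, it follows
that $\kappa(u^*)=0$. By (\ref{eqn:MB}), $H-H_0$ then decays exponentially, and
the same computation applies with $\psi(x)=\sqrt{C/x}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Norm}}
Existence was shown in Subsection \ref{subsec:Norm}.

Let $A<4\pi$. By Proposition \ref{prp:W}, $W$ is coercive on $Y$. Let $y$ be a
critical point. Then $N(y)$ has constant curvature $\bar\kappa>0$, and
Proposition \ref{prp:Sign} applies. Since $\one^\top B\one>0$, the functions $N$
and $W$ are smooth near $y$. The Hessian of $W$ is isomorphic to the restriction
of $-B$ to the $B$-orthogonal complement of $\one$, and is therefore positive
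definite. So every critical point of $W$ is a non-degenerate local minimum.

A coercive $C^1$ function on a Euclidean space with two strict local minima has a
critical point that is not a local minimum \cite[Chapter II, Theorem 1.1]{Str}.
Hence the global minimum $y^*$ is the only critical point of $W$. Along any
solution $W$ decreases, so the solution is bounded and $\int|\nabla W|^2dt$ is
finite. Thus it accumulates at $y^*$. Then $W(y(t))\to W(y^*)$ and $y(t)\to y^*$.
The rate is exponential because the Hessian is positive definite.

Let $A=4\pi$. Then $H(u(t))=W(y(t))\ge0$ has derivative $-|\kappa|^2$, and
$u(t)\in\Omega$. Since $\dot y=-\kappa$, Lemma \ref{lem:Length} shows that $y(t)$
converges. So does $u(t)=N(y(t))$, and the limit has zero curvature. By Lemma
\ref{lem:Sat} it is a round packing. If it lies in $\U$, then $N$ is smooth near
the limit, and the rate follows from Lemma \ref{lem:Length}. \qed

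\subsection{Proof of Theorem \ref{thm:Main}}
If $t_{\max}<\infty$, then $u(t)$ converges because $\kappa$ is bounded. The limit
lies on the boundary of $\U$, and this is case (c).

Let $t_{\max}=\infty$. If $H(u(t))$ is bounded below, then by Lemma
\ref{lem:Length} the solution converges to a point of zero curvature,
exponentially if this point lies in $\U$. By Lemma \ref{lem:Sat} we are in case
(b). The remaining possibility is the subject of the next lemma.

\begin{lem} \label{lem:Collapse}
If $t_{\max}=\infty$ and $H(u(t))\to-\infty$, then (a) holds.
\end{lem}
\begin{proof}
By Lemma \ref{lem:Lower}, the sum of the two largest coordinates of $u(t)$ tends
to $-\infty$. Denote this sum by $-\Lambda(t)$. Fix $M>0$, and suppose that the
largest coordinate $u_i$ is at least $-M$ at a late time $t$. For $j\ne i$ we have
$u_j\le-\Lambda-u_i\le-\Lambda-|u_i|+2M$, so $r_j=o(\sin r_i)$ as $t\to\infty$. By
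(\ref{eqn:Angle}) all angles at $i$ are small, and $\dot u_i=-\kappa_i<-\pi$.
Hence $\max_iu_i$ eventually falls below $-M$ and stays there. Thus all radii tend
to $0$.

Let $y(t)$ be the orthogonal projection of $u(t)$ to $Y$, and let $\kappa^0(y)$ be
the curvature of the Euclidean packing metric with radii $e^{y_i}$. Its angles are
given by (\ref{eqn:Angle}) with the sines omitted, so
$\kappa(u(t))-\kappa^0(y(t))\to0$. By
\cite[Theorem 1.1, Propositions 1.3 and 3.9]{CL}, $\kappa^0-\frac{4\pi}n\one$ is
the gradient of a strictly convex function $\Phi$ on $Y$, which attains its
minimum at some $y^*$. We have $\dot y=-\nabla\Phi(y)+o(1)$. By strict convexity,
for every $\epsilon>0$ there is $c>0$ with
$$
\langle\nabla\Phi(y),y-y^*\rangle\ge c\,|y-y^*|
\quad\mbox{whenever }|y-y^*|\ge\epsilon.
$$
Therefore $y(t)\to y^*$.

The mean $\bar u$ of the coordinates has derivative $-(4\pi-\area)/n$, so it tends
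to $-\infty$ linearly. As $y$ is bounded, $\area=O(e^{2\bar u})$ by
(\ref{eqn:Area}), and this is integrable in time. Hence $\bar u+4\pi t/n$
converges, and $e^{4\pi t/n}r(t)$ converges to a positive multiple of
$(e^{y^*_i})$.
\end{proof}

The trichotomy is proved. In case (a) all curvatures tend to $4\pi/n$ and so
become positive. Conversely, suppose that they are positive at some time. By Lemma
\ref{lem:Compare} they stay non-negative, so $u(t)$ is non-increasing and never
leaves $\U$. The area is non-increasing and less than $4\pi$, which excludes (b).

Next, let $u(t)$ be of type (a) or (b), and let $u'(0)\le u(0)$, $u'(0)\ne u(0)$.
By Lemma \ref{lem:Compare}, $u'(t)\le u(t)$ for all $t\ge0$. Suppose that $u'$ is
of type (b). Then so is $u$. Since
$$
\frac d{dt}\sum_i(u_i-u'_i)=\area(u)-\area(u')\ge0,
$$
the two limits are distinct and ordered. Both lie in the closure of $\U$ and have
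area $4\pi$, contrary to Lemma \ref{lem:Area}. So $u'$ is of type (a). It also
follows that any other point of $\U$ above a point of type (b) is of type (c).

Let $u^*\in\U$ have zero curvature. By Proposition \ref{prp:Flat}, the equilibria
near $u^*$ form a normally hyperbolic manifold with one unstable direction. The
union of their local stable manifolds is then a $C^1$ hypersurface \cite{Aul}, and
it consists of points of type (b). Its normal at $u^*$ is the positive eigenvector
of $B$. Thus every nearby point is obtained from a point of the hypersurface by
adding $c\one$. By the previous paragraph it is of type (a) if $c<0$ and of type
(c) if $c>0$.

Finally, such a point $u^*$ exists. Theorem \ref{thm:Norm} provides a round packing
in which at most one triangle is a hemisphere. If there is one, apply a M\"obius
transformation close to the identity that shrinks this hemisphere. Hence all three
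cases occur. \qed

\subsection{Proof of Theorem \ref{thm:Genus}}
By Thurston's theorem \cite{Th,CL}, $T$ carries a packing metric $\rho$ of zero
curvature, which is Euclidean if $\chi=0$ and hyperbolic if $\chi<0$. Given $r(0)$,
choose $\delta>0$ with $\delta\rho\le r(0)$. The angles of a spherical triangle
exceed those of the Euclidean triangle with proportional sides, and these exceed
the angles of any hyperbolic triangle with proportional sides. So the spherical
packing metric $\delta\rho$ has $\kappa\le-\epsilon\one$ for some $\epsilon>0$. By
Lemma \ref{lem:Compare}, the solution starting there satisfies
$\dot u\ge\epsilon\one$ and leaves $\U$ in finite time. By the same lemma, so does
the solution starting at $r(0)$. As $\kappa$ is bounded, it converges to a boundary
point of $\U$. \qed

\section{Lemmas on spherical cone surfaces} \label{sec:Lemmas}
The first three lemmas of this section concern surfaces whose cone points have
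positive curvature. The last one concerns degenerating surfaces with small
curvatures of either sign.

\begin{lem} \label{lem:Per}
Let $D$ be a disc with a spherical metric and finitely many interior cone points of
curvatures $\kappa_j>0$. Suppose that its boundary is piecewise smooth and locally
convex. Let $d_j$ be the distance from the $j$-th cone point to the boundary. Then
$d_j\le\frac\pi2$, and
$$
\per(D)+\sum_j\kappa_j\sin d_j\le2\pi.
$$
\end{lem}
\begin{proof}
We refine a cut-and-paste argument from \cite[Section 5]{BI} and use induction on
the number of cone points. If there are none, then any two interior points are
joined by a minimizing geodesic, whose length is at most $\pi$. So $D$ develops
isometrically onto a convex subset of the sphere, and $\per(D)\le2\pi$.

Otherwise take a shortest path from the $j$-th cone point to the boundary. It
avoids the other cone points and makes a right angle with the boundary on both
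sides. A normal to a convex curve does not minimize the distance to it beyond
length $\frac\pi2$, so $d_j\le\frac\pi2$. Cut along the path and insert a circular
sector of radius $d_j$ and angle $\kappa_j$. The cone point disappears, the
boundary remains locally convex, and its length grows by $\kappa_j\sin d_j$.
Collapsing the sector back to the cut is a $1$-Lipschitz map that sends boundary to
boundary. Hence the distances of the other cone points to the boundary have not
decreased. They are still at most $\frac\pi2$, and the induction hypothesis gives
the claim.
\end{proof}

\begin{lem} \label{lem:Sat}
Let $u\in\R^n$ satisfy $\kappa(u)\ge0$. If a face is saturated, then $s=\pi$ for
this face, and all vertices outside it have zero curvature. In particular, if
$\kappa(u)=0$, then $u$ gives the radii of a round packing.
\end{lem}
\begin{proof}
The area is at most $4\pi$, so at most one face is saturated. The other faces form
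a disc with three geodesic sides, angles $\pi-\kappa_i\le\pi$, and perimeter
$2s\ge2\pi$. The first claim follows from Lemma \ref{lem:Per}. If $\kappa=0$, then
all faces are triangles or hemispheres, and they form a sphere of curvature $1$
without singularities.
\end{proof}

\begin{lem} \label{lem:Acute}
If all curvatures of $u\in\R^n$ are equal to $\bar\kappa>0$, then $u\in\U$ and all
radii are less than $\frac\pi2$.
\end{lem}
\begin{proof}
Since $n\ge4$, Lemma \ref{lem:Sat} gives $u\in\U$. Also
$\bar\kappa<4\pi/n\le\pi$. Suppose that $r_i\ge\frac\pi2$, and remove the open disc
of radius $\frac\pi2$ around $i$. What remains is a disc with geodesic boundary of
length $2\pi-\bar\kappa$. The discs of the packing do not overlap, so a neighbor
$j$ of $i$ lies at distance $d_j=\phi_{ij}-\frac\pi2\ge r_j$ from this boundary.
Lemma \ref{lem:Per} yields
$$
\sum_{j\sim i}\sin d_j\le1.
$$
For a face $ijk$ put $p=\sin d_j$ and $q=\sin d_k$. As $p+q\le1$, we have
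$\cos^2d_j\ge1-p\ge\frac q{p+q}$, and likewise $\cos^2d_k\ge\frac p{p+q}$. By
(\ref{eqn:Angle}),
$$
\sin^2\frac{\alpha_i}2\le\frac{pq}{\cos d_j\cos d_k}\le(p+q)\sqrt{pq}
\le\frac{(p+q)^2}2\le\sin^2\frac{\pi(p+q)}4,
$$
where the last step uses the concavity of the sine. Thus
$\alpha_i\le\frac\pi2(p+q)$. Summing over the faces at $i$ we get
$2\pi-\bar\kappa\le\pi$, a contradiction.
\end{proof}

For $u\in\Omega$ let $M(u)$ be the cone surface glued from the faces, where a
saturated face is realized as the disc of radius $\frac\pi2$ around a cone point
$o$ of angle $2s$. This disc has a geodesic boundary of the correct length, and the
curvature of $M(u)$ at each vertex $i$ is $\kappa_i$.

Cut $M(u)$ along an embedded tree through all cone points, and develop the
resulting disc to the unit sphere. Walk once around its boundary and choose one
occurrence $v_i$ of every vertex of the tree. Loops around the vertices that
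approach them at the chosen places have trivial product in the fundamental group of
the punctured surface. Denote by $\rot(v,\theta)$ the rotation about $v$ by the
angle $\theta$. With a suitable orientation we obtain, as in
\cite[Section 4]{BI},
\begin{equation} \label{eqn:Hol}
\prod\rot(v_i,\kappa_i)=\id.
\end{equation}
The factors stand in the cyclic order of the chosen occurrences, and there is one
for $o$ if it is present. We will also use
\begin{equation} \label{eqn:Rot}
\rot(-v,\theta)=\rot(v,-\theta),\qquad
\|\rot(v,\theta)-\rot(v',\theta)\|\le C|\theta|\,|v-v'|.
\end{equation}

\begin{lem} \label{lem:Balance}
Let $u$ vary in $\Omega$ so that $u_1\ge\cdots\ge u_n$, the quantities $u_1+u_2$
and $u_3-u_n$ are bounded, and $\kappa\to0$.
\begin{enumerate}
\item If $u_1\to\infty$, then $\kappa_1-\sum_{m\ge2}\kappa_m=O(e^{-u_1}|\kappa|)$.
\item If $u_2-u_3\to\infty$, then $\sum_{m\ge3}\kappa_m=O(e^{u_3-u_2}|\kappa|)$.
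\end{enumerate}
\end{lem}
\begin{proof}
The graph of $T$ stays connected after the removal of one or two vertices.

\emph{Part 1.} Here $\pi-r_1$ and all $r_m$ with $m\ge2$ are $O(e^{-u_1})$. So a
saturated face must contain the vertex $1$. Choose a face $1jk$, taking the
saturated one if it exists. Form a tree from a spanning tree on the vertices
$2,\ldots,n$, the edge $1j$, and the radius $o1$ if $o$ is present. Walk along
$o,1,j$ on the side of the chosen face and then around the spanning tree, choosing
the first occurrence of each vertex.

The points $v_m$ with $m\ge2$ lie within $O(e^{-u_1})$ of $-v_1$. The factor of $o$
is a rotation $P$ about a unit vector $\nu\perp v_1$. If $o$ is absent, take
$P=\id$ and any such $\nu$. By (\ref{eqn:Hol}) and (\ref{eqn:Rot}),
$$
\rot\Bigl(v_1,\kappa_1-\sum_{m\ge2}\kappa_m\Bigr)=P^{-1}+O(e^{-u_1}|\kappa|).
$$
Apply both sides to $\nu$. The angle on the left tends to $0$, so the estimate
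follows.

\emph{Part 2.} Since $u_1+u_2$ is bounded, $u_1$ is bounded below, $u_2$ is bounded
above, and both $\sin r_1$ and $\sin r_2$ are comparable to $e^{u_2}$. For $m\ge3$
we have $r_m=O(e^{u_3})=o(e^{u_2})$. Hence a face that does not contain both $1$
and $2$ is unsaturated. If it contains $1$, its angle there tends to $0$ by
(\ref{eqn:Angle}).

The total angle at $1$ tends to $2\pi$. Therefore $12$ is an edge, and in both
adjacent faces the angle at $1$ tends to $\pi$. One of these faces, say $12l$, is
unsaturated. For it, (\ref{eqn:Angle}) gives $\sin s=o(r_l)$. As $s>r_1$ is bounded
away from $0$, this means $\pi-s=o(r_l)$, and so
\begin{equation} \label{eqn:Anti}
0<\pi-r_1-r_2=O(e^{u_3}).
\end{equation}

Choose a face $12k$, taking the saturated one if it exists. Form a tree from a
spanning tree on the vertices $3,\ldots,n$, the edges $12$ and $2k$, and the radius
$o1$ if $o$ is present. Walk along $o,1,2,k$ on the side of the chosen face and
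then around the spanning tree, again choosing first occurrences. By
(\ref{eqn:Anti}), $v_1=-v_2+O(e^{u_3})$. Also $v_m=v_k+O(e^{u_3})$ for $m\ge3$.

Let $\nu$ be a unit vector orthogonal to $v_2$ and $v_k$. The factor of $o$ is a
rotation $P$ about $\nu$, and we put $P=\id$ if $o$ is absent. With
$K=\sum_{m\ge3}\kappa_m$, relations (\ref{eqn:Hol}) and (\ref{eqn:Rot}) give, after
a cyclic permutation of the factors,
$$
\rot(v_k,K)\,P=\rot(v_2,\kappa_1-\kappa_2)+O(e^{u_3}|\kappa|).
$$
Apply both sides to $\nu$ and take the scalar product with $v_2$. The rotation on
the right contributes $0$, and we obtain
$$
\sin K\,\sin(r_2+r_k)=O(e^{u_3}|\kappa|).
$$
Since $K\to0$ and $\sin(r_2+r_k)$ is comparable to $e^{u_2}$, this is the required
estimate.
\end{proof}

\end{document}
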